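\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title[Cut locus and conjugate points]{Cut locus and conjugate points:\\ measure estimates for the Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the size of the cut locus of the viscosity solution to the contact type Hamilton-Jacobi equation
\begin{align*}
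D_tu+H(t,x,D_xu,u)=0.
\end{align*}
In any dimension, and for data of class $C^2$, we prove that the codimension one Hausdorff measure of the cut locus is at most a constant times the measure of the first focal set of the characteristic system. A similar bound holds at every fixed time. It follows that the singular set has locally finite measure whenever the initial datum is semiconcave and its Hessian has bounded variation. This order of differentiability is optimal. For distance functions, the $C^{2,1}$ hypothesis in the finiteness theorem of Li and Nirenberg is thereby replaced by bounded variation of the curvature. We also prove that every cut point is reached by a strict singular characteristic issued from a conjugate point.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to bound the measure of the cut locus of a viscosity solution by the measure of the set where characteristics focus. The second is to show that the whole cut locus is swept out by strict singular characteristics which start at conjugate points.

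We work with a Lagrangian $L=L(t,x,v,r)$ of class $C^2$ on $\R\times\R^n\times\R^n\times\R$ and with its Hamiltonian
\begin{align*}
H(t,x,p,r)=\sup_{v\in\R^n}\{\langle p,v\rangle-L(t,x,v,r)\}.
\end{align*}
The following conditions are always in force. Here $c_0,c_1,c_2\geqslant0$ are constants and $\theta_0,\bar\theta_0$ are nonnegative superlinear functions.
\begin{enumerate}
\item[(L1)] $L_{vv}$ is positive definite.
\item[(L2)] $\theta_0(|v|)-c_0\leqslant L(t,x,v,0)\leqslant\bar\theta_0(|v|)+c_0$.
\item[(L3)] $|L_r|\leqslant c_0$.
\item[(L4)] $|L_t|\leqslant c_1+c_2L$.
\item[(H)] On each set $\{|t|+|p|+|r|\leqslant m\}$, the matrix $H_{pp}^{-1}$, the function $H$ and its derivatives of order at most two are bounded.
\end{enumerate}
Conditions (L1)--(L4) place us in the setting of \cite{CCJWY,CH}, and (H) only asks for uniformity in $x$. For some results we also need
\begin{enumerate}
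\item[(H$'$)] $H$ is of class $C^3$, and its third derivatives are bounded on the same sets.
\end{enumerate}

Let $u$ be the viscosity solution of
\begin{equation}\label{eq:HJ}\tag{HJ$_e$}
\begin{cases}
D_tu(t,x)+H(t,x,D_xu(t,x),u(t,x))=0,\\
u(0,x)=u_0(x),
\end{cases}
\qquad x\in\R^n,\ t>0,
\end{equation}
and let $\Sigma$ be the set of points $(t,x)$, $t>0$, at which $u$ is not differentiable. When $u_0\in C^2$, the \emph{cut locus} is $\Cut=\overline\Sigma$. Cheng and Hong \cite{CH} proved that $\Cut=\Sigma\cup\Gamma$, where $\Gamma$ is the set of conjugate points, and that away from $\Gamma$ the set $\Sigma$ is locally contained in finitely many hypersurfaces. Near $\Gamma$ infinitely many sheets of $\Sigma$ may accumulate, and it is a delicate question whether their total area is finite.

Rectifiability of the cut locus was studied in \cite{CMS,MM,Me}, and a finer description of the singular set of distance functions is given in \cite{MT}. These results do not bound the measure. The bounds in \cite{AAC,Mer} hold for rough data, but they only control singularities of a definite strength. Finiteness of the measure was proved for Riemannian surfaces by Hebda \cite{He} and Itoh \cite{It}, and for smooth Riemannian manifolds of any dimension by Itoh and Tanaka \cite{IT}. Li and Nirenberg \cite{LN} obtained it for stationary Hamilton-Jacobi equations in domains of class $C^{2,1}$, and Castelpietra and Rifford \cite{CR} gave another proof. In \cite{IT,LN,CR} finiteness is deduced from the Lipschitz continuity of the cut time. That property fails for $C^{2,\alpha}$ boundaries with $\alpha<1$, by an example in \cite{LN}.

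We take a different route, which uses no regularity of the cut time. Let $X(\cdot\,;z)$ be the characteristic issued from $z$, and let $\tau(z)$ be the first zero of $\det X_z(\cdot\,;z)$. The number $\tau(z)$ is found by solving a linear ODE along one characteristic, whereas the cut locus depends on a global comparison of all of them. Our main result (Theorem \ref{thm:main}) is nevertheless that, locally in space,
\begin{equation}\label{eq:intro}
\Hm^n\big(\Cut\cap\{t\leqslant T\}\big)\leqslant C\,\Hm^n\big(\{(\tau(z),z):\tau(z)\leqslant T\}\big).
\end{equation}
There is a similar estimate for every time slice of $\Cut$. Only $H,u_0\in C^2$ is required, and $C$ depends on $u_0$ only through its $W^{1,\infty}$ norm and its semiconcavity constant. For $n=1$, estimates of this kind belong to the classical theory of shock formation (see \cite{Da,TT}).

Since $\tau$ is a Lipschitz function of the $2$-jet of $u_0$, the right side of \eqref{eq:intro} is controlled by the total variation of $D^2u_0$. Hence $\Sigma$ has locally finite measure for every semiconcave datum with $D^2u_0\in BV_{\rm loc}$ (Theorem \ref{thm:BV}). In other words, the third derivatives need not be bounded, and it is enough that they be measures. The same conclusion holds for the Finsler distance from the boundary of a $C^{1,1}$ domain whose curvature has bounded variation (Corollary \ref{cor:Finsler}). For the Cauchy problem this is the endpoint of the Sobolev scale: finiteness holds for all semiconcave data in $W^{s,p}_{\rm loc}$, $1\leqslant p\leqslant\infty$, if and only if $s\geqslant3$ (Remark \ref{rem:Sobolev}).

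The idea is simplest for $H=|p|^2/2$. At a singular point $(t,x)$ the function $u_0(z)+|x-z|^2/2t$ has two minimum points. Its Hessian cannot be positive definite along the whole segment joining them, so this segment meets $\{\tau=t\}$. On the other hand, a single Lipschitz map collapses each such segment to its point $x$. For a general Hamiltonian we recover this picture over a short time step, by following the superdifferential of $u$ in the coordinates of Minty \cite{Mi}. The Lipschitz graph property behind this step is close to a theorem of Arnaud \cite{Ar}, and the collapsing map is the Euclidean model of the intrinsic characteristics of Cannarsa and Cheng \cite{CC}.

Our second result concerns the strict singular characteristics of \cite{KS,CH,CCHW}. In \cite{CH} such a curve is constructed backward in time from a non-conjugate singular point, provided that the superdifferential has a non-degenerate minimax element. We show that this hypothesis is always satisfied, and deduce that every cut point descends from a conjugate point (Theorem \ref{thm:flowout}).

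Section \ref{sec:pre} recalls what we need about the Bolza problem. Section \ref{sec:focal} studies the focal set, and Section \ref{sec:main} contains the main estimate. Data with Hessian of bounded variation are treated in Section \ref{sec:BV}, and strict singular characteristics in Section \ref{sec:strict}. Two auxiliary propositions from Section \ref{sec:pre} are proved in Section \ref{sec:proofs}.

\section{Preliminaries on the Bolza problem}\label{sec:pre}

Fix $T>0$ and $K\geqslant1$. We call $u_0$ \emph{admissible} if
\begin{align*}
\|u_0\|_\infty+\operatorname{Lip}(u_0)\leqslant K,\qquad D^2u_0\leqslant KI\quad\text{in the sense of distributions}.
\end{align*}
Unless stated otherwise, constants depend only on $n$, $L$, $T$ and $K$. We write $B_R$ for the closed ball of radius $R$ about $0\in\R^n$, and $Q_R=(0,T]\times B_R$. The time slices of a set $A\subset\R\times\R^n$ are $A_t=\{x:(t,x)\in A\}$. The superdifferentials in $(t,x)$ and in $x$ are denoted by $D^+$ and $\nabla^+$.

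By \cite{CCJWY}, the solution of \eqref{eq:HJ} is the value function of the Bolza problem of Herglotz' type,
\begin{equation}\label{eq:Bolza}
u(t,x)=\inf_{\xi}u_\xi(t),\qquad\text{where}\quad\dot u_\xi=L(s,\xi,\dot\xi,u_\xi),\quad u_\xi(0)=u_0(\xi(0)).
\end{equation}
The infimum is over absolutely continuous curves $\xi:[0,t]\to\R^n$ with $\xi(t)=x$.

Except in Section \ref{sec:BV}, the datum $u_0$ is admissible and of class $C^2$. Let $w_t(z)=(X,P,U)(t;z)$ be the solution of the Lie equation
\begin{equation}\label{eq:Lie}
\dot X=H_p,\qquad\dot P=-H_x-H_rP,\qquad\dot U=\langle P,H_p\rangle-H,
\end{equation}
with $w_0(z)=(z,Du_0(z),u_0(z))$. It is of class $C^1$ in $(t,z)$ on its open domain of definition. Put $Z_0=\R^n$ and
\begin{align*}
Z_t=\{z:X(\cdot\,;z)\text{ is a minimizer of \eqref{eq:Bolza} on }[0,t]\},\qquad t>0.
\end{align*}
The set $\Gamma$ of \emph{conjugate points} consists of the points $(t,X(t;z))$ with $z\in Z_t$ and $\det X_z(t;z)=0$.

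\begin{Pro}[{\cite[Sections 2 and 3]{CH}}]\label{pro:CH}\hfill
\begin{enumerate}[\rm (1)]
\item Problem \eqref{eq:Bolza} has a minimizer, and every minimizer is of the form $X(\cdot\,;z)$. We have $z\in Z_t$ if and only if $w_t(z)$ is defined and $U(t;z)=u(t,X(t;z))$. In that case $z\in Z_s$ and $P(s;z)\in\nabla^+u(s,X(s;z))$ for $0\leqslant s\leqslant t$.
\item $u$ is locally semiconcave on $\{t>0\}$. The minimizers for $(t,x)$ correspond bijectively to the extreme points of $D^+u(t,x)$, through $z\mapsto(-H(t,w_t(z)),P(t;z))$.
\item $\Gamma$ is closed, $\Cut=\Sigma\cup\Gamma$, and $\Cut$ does not accumulate on $\{t=0\}$. If $z\in Z_t$, then $X(s;z)\notin\Cut_s$ for $0\leqslant s<t$.
\item A point $(t,x)\notin\Gamma$ has finitely many minimizers $X(\cdot\,;z_i)$, $1\leqslant i\leqslant k$. Let $v_i$ be the composition of $U$ with the local inverse of $(s,z)\mapsto(s,X(s;z))$ at $(t,z_i)$. Near $(t,x)$, the $v_i$ are $C^2$ solutions of the equation with distinct spatial gradients, $u=\min_iv_i$, and the minimizers are given by those local inverses for which $v_i=u$.
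\end{enumerate}
\end{Pro}

The next two propositions are proved in Section \ref{sec:proofs}.

\begin{Pro}\label{pro:apriori}
There are constants $\Lambda\geqslant M\geqslant1$ such that, for $0\leqslant t\leqslant T$,
\begin{align*}
\|u(t,\cdot)\|_\infty+\operatorname{Lip}(u(t,\cdot))\leqslant M,\qquad D_x^2u(t,\cdot)\leqslant\Lambda I.
\end{align*}
\end{Pro}

\begin{Pro}\label{pro:two}
There is a countable set $\mathcal N\subset(0,T]$ such that, for every $s\in(0,T]\setminus\mathcal N$, the point $(s,y)$ has at most two minimizers for $\Hm^{n-1}$-a.e.\ $y$.
\end{Pro}

For $0\leqslant s\leqslant T$ the set $Z_s$ is closed, by Propositions \ref{pro:CH} (1) and \ref{pro:apriori}. We put
\begin{align*}
E_s=\{z\in Z_s:X(s;z)\in\Cut_s\},
\end{align*}
so that $E_0=\varnothing$. By Proposition \ref{pro:CH} (4) with $k=1$, the set $Z_s\setminus E_s$ is open and
\begin{equation}\label{eq:diffeo}
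X(s;\cdot):Z_s\setminus E_s\to\R^n\setminus\Cut_s\quad\text{is a $C^1$ diffeomorphism.}
\end{equation}

We use the norm $|(x,p,r)|=|x|+|p|+|r|$ and the convex set
\begin{align*}
\mathcal K=\{(x,p,r):|p|+|r|\leqslant M+1\}.
\end{align*}
By (H), there is $N\geqslant1$ such that for each $t\in[0,T]$ the vector field in \eqref{eq:Lie} is bounded by $N$ and $N$-Lipschitz on $\mathcal K$.

We shall also use Eilenberg's inequality \cite[2.10.25]{Fe}: for any $A\subset\R\times\R^n$,
\begin{equation}\label{eq:Eilenberg}
\int^*\Hm^{n-1}(A_t)\,dt\leqslant C(n)\,\Hm^n(A).
\end{equation}

\section{The focal set}\label{sec:focal}

\begin{defn}
The \emph{focal time} $\tau(z)\in(0,+\infty]$ is the first zero of $\det X_z(\cdot\,;z)$, with $\tau(z)=+\infty$ if there is none. Let $\mathcal A$ be the set of $(t,z)\in(0,T]\times\R^n$ such that $\tau(z)\geqslant t$ and $w_s(z)$ is defined and lies in $\mathcal K$ for $0\leqslant s\leqslant t$. The \emph{focal set} is
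\begin{align*}
F=\{(t,z)\in\mathcal A:\tau(z)=t\}.
\end{align*}
\end{defn}

Thus $F$ is a subset of the graph of $\tau$. The characteristics in this definition need not be minimizers.

Differentiating \eqref{eq:Lie} and using the identity $U_z=P^TX_z$ (see \cite[Section 3.1]{CH}), we find that $(Y,W)=(X_z,P_z)$ solves
\begin{equation}\label{eq:linear}
\dot Y=\mathsf BY+\mathsf AW,\qquad\dot W=-\mathsf QY-(\mathsf B^T+H_rI)W,
\end{equation}
with $Y(0)=I$ and $W(0)=D^2u_0(z)$. Here
\begin{align*}
\mathsf A=H_{pp},\quad\mathsf B=H_{px}+H_{pr}P^T,\quad\mathsf Q=H_{xx}+H_{xr}P^T+PH_{xr}^T+H_{rr}PP^T.
\end{align*}
On $[0,T]\times\mathcal K$ these coefficients are bounded, and $\mathsf A\geqslant\nu I$ for a constant $\nu>0$. For $s<\tau(z)$ we set
\begin{align*}
S(s;z)=P_z(s;z)X_z(s;z)^{-1}.
\end{align*}

\begin{Lem}\label{lem:Riccati}
After increasing $\Lambda$, the following holds for $(t,z)\in\mathcal A$ and $0\leqslant s<t$. The matrix $S(s;z)$ is symmetric, and
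\begin{gather}
S(s;z)\leqslant\Lambda I,\qquad|S(s;z)|\leqslant\frac C{t-s},\label{eq:S}\\
|X_z(t;z)X_z(s;z)^{-1}|+(t-s)\,|P_z(t;z)X_z(s;z)^{-1}|\leqslant C.\label{eq:transfer}
\end{gather}
Moreover, $\mathcal A$ and $F$ are closed in $(0,T]\times\R^n$.
\end{Lem}

\begin{proof}
By \eqref{eq:linear},
\begin{align*}
\dot S=-S\mathsf AS-S\mathsf B-\mathsf B^TS-H_rS-\mathsf Q\qquad\text{on }[0,t).
\end{align*}
The transpose of $S$ solves the same Cauchy problem, so $S$ is symmetric. Young's inequality gives $\dot S\leqslant C_0I-\frac\nu2S^2$. Hence the largest and the smallest eigenvalue of $S$ both satisfy
\begin{align*}
\dot\lambda\leqslant C_0-\frac\nu2\lambda^2\qquad\text{a.e.}
\end{align*}
In particular $S\leqslant(K+C_0T)I$. Suppose that the smallest eigenvalue satisfies $\lambda(s)\leqslant-2\sqrt{C_0/\nu}$. Then $\dot\lambda\leqslant-\nu\lambda^2/4$ on $[s,t)$, so the positive function $1/|\lambda|$ has derivative at most $-\nu/4$ there. It follows that $|\lambda(s)|\leqslant4/(\nu(t-s))$. This proves \eqref{eq:S}.

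The pair $(Y,W)=(X_z,P_z)(\cdot\,;z)X_z(s;z)^{-1}$ solves \eqref{eq:linear} and equals $(I,S(s;z))$ at time $s$. By \eqref{eq:S} and Gronwall's inequality, $|Y|+|W|\leqslant C/(t-s)$ on $[s,t]$. Integrating the first equation in \eqref{eq:linear} then gives $|Y(t)-I|\leqslant C$. This proves \eqref{eq:transfer}.

Finally, $\frac d{ds}\log\det X_z=\operatorname{tr}(\mathsf B+\mathsf AS)$, so that $\det X_z(s;z)\geqslant e^{-C/(t-s)}$ for $s<t$. This bound and the condition $w_s(z)\in\mathcal K$ are preserved under limits in $(t,z)$. Thus $\mathcal A$ is closed, and so is $F=\mathcal A\cap\{\det X_z=0\}$.
\end{proof}

Lipschitz continuity of the focal time for $C^{2,1}$ data is known (see \cite{IT,CR}). We need a version in terms of the $2$-jet
\begin{align*}
j(z)=(z,Du_0(z),u_0(z),D^2u_0(z)).
\end{align*}

\begin{Pro}\label{pro:jet}
Assume {\rm(H$'$)}. If $(t,z),(t',z')\in F$, then $|t-t'|\leqslant C|j(z)-j(z')|$.
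\end{Pro}

\begin{proof}
Let $t<t'$ and $\eta=|j(z)-j(z')|$. On $[0,t]$ the two solutions of \eqref{eq:Lie} stay in $\mathcal K$, within distance $C\eta$ of each other. By (H$'$), the coefficients of the two systems \eqref{eq:linear} differ by at most $C\eta$.

Choose a unit vector $e$ with $X_z(t;z)e=0$, and put $a=1+|D^2u_0(z)e|$. We apply Gronwall's inequality first backward in time, and then to the difference of the two solutions. This gives
\begin{align*}
|P_z(t;z)e|\geqslant\frac a{C_1},\qquad|X_z(t;z')e|+|P_z(t;z')e-P_z(t;z)e|\leqslant C_1\eta a.
\end{align*}
If $\eta\leqslant1/(2C_1^2)$, then \eqref{eq:S}, applied to $(t',z')$, yields
\begin{align*}
\frac a{2C_1}\leqslant|P_z(t;z')e|\leqslant|S(t;z')|\,|X_z(t;z')e|\leqslant\frac{CC_1\eta a}{t'-t},
\end{align*}
which is the assertion. Otherwise $t'-t\leqslant T\leqslant2C_1^2T\eta$.
\end{proof}

\section{Measure of the cut locus}\label{sec:main}

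We can now state the main result.

\begin{The}\label{thm:main}
There are constants $c$ and $C$, depending only on $n,L,T,K$, with the following property. Let $u_0\in C^2$ be admissible, let $R>0$, and put $R'=R+cT$. Then for every $t\in(0,T]$,
\begin{equation}\label{eq:slice}
\Hm^{n-1}(\Cut_t\cap B_R)\leqslant C\Big(\Hm^{n-1}(F_t\cap B_{R'})+\int_0^t\Hm^{n-1}(F_s\cap B_{R'})\,ds\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:spacetime}
\Hm^n(\Cut\cap Q_R)\leqslant C\,\Hm^n(F\cap Q_{R'}).
\end{equation}
\end{The}

The proof rests on three lemmas about a single time step.

\subsection{One time step}

Let $\delta=1/(32N\Lambda)$. Fix $0\leqslant s<t\leqslant T$ with $h=t-s\leqslant\delta$, and put
\begin{align*}
\eps=8Nh,\qquad\zeta(x,p,r)=x-\eps p.
\end{align*}
Then $\eps\Lambda\leqslant1/4$. For $\sigma\in\{s,t\}$ let
\begin{align*}
\G_\sigma=\{(y,p,u(\sigma,y)):y\in\R^n,\ p\in\nabla^+u(\sigma,y)\}.
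\end{align*}
Let $\phi$ be the flow of \eqref{eq:Lie} from time $s$ to time $t$. Since $Nh<1$, the orbits which start on $\G_s$ remain in $\mathcal K$ up to time $t$. In particular,
\begin{equation}\label{eq:inA}
z\in Z_s\ \text{ and }\ \tau(z)\geqslant t\qquad\Longrightarrow\qquad(t,z)\in\mathcal A.
\end{equation}

\begin{Lem}\label{lem:Minty}\hfill
\begin{enumerate}[\rm (1)]
\item There is a $2$-Lipschitz map $J:\R^n\to\R^n$ such that $J(x-\eps p)=x$ whenever $p\in\nabla^+u(t,x)$. It satisfies $|J(a)-a|\leqslant\eps M$ for all $a$.
\item The map $\zeta\circ\phi:\G_s\to\R^n$ is a homeomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Delta w=(\Delta y,\Delta p,\Delta r)$ be the difference of two points of $\G_\sigma$, and let $\Delta\zeta=\Delta y-\eps\Delta p$. Semiconcavity gives $\langle\Delta p,\Delta y\rangle\leqslant\Lambda|\Delta y|^2$. Therefore
\begin{align*}
|\Delta\zeta|^2\geqslant\tfrac12|\Delta y|^2+\eps^2|\Delta p|^2.
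\end{align*}
As $|\Delta r|\leqslant M|\Delta y|$, we obtain
\begin{equation}\label{eq:Minty}
|\Delta y|\leqslant2|\Delta\zeta|,\qquad|\Delta w|\leqslant\Big(4\Lambda+\frac1\eps\Big)|\Delta\zeta|\leqslant\frac2\eps|\Delta\zeta|.
\end{equation}
Given $a\in\R^n$, let $y$ be a maximum point of $u(\sigma,\cdot)-|\cdot-a|^2/2\eps$. Then $p=(y-a)/\eps$ belongs to $\nabla^+u(\sigma,y)$, and $y-\eps p=a$. Thus $\zeta:\G_\sigma\to\R^n$ is a homeomorphism. For $\sigma=t$, the first component of its inverse is the map $J$ in (1).

By Gronwall's inequality, $\phi-\mathrm{id}$ is Lipschitz on $\G_s$ with constant $e^{Nh}-1\leqslant2Nh$. By \eqref{eq:Minty}, the map $\zeta\circ\phi\circ(\zeta|_{\G_s})^{-1}$ therefore differs from the identity of $\R^n$ by a map with Lipschitz constant at most $4Nh/\eps=1/2$. Hence it is a homeomorphism, which proves (2).
\end{proof}

On a neighborhood of $Z_s$ we define the $C^1$ map
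\begin{align*}
g(z)=\zeta(w_t(z))=X(t;z)-\eps P(t;z).
\end{align*}
The next lemma is the key step. It says that each cut point at time $t$ is accounted for either by a focal point at time $t$ or by a cut point at time $s$.

\begin{Lem}\label{lem:cover}
For every $x\in\Cut_t$ there is $z_*\in Z_s$ such that $J(g(z_*))=x$ and one of the following holds:
\begin{enumerate}[\rm (a)]
\item $z_*\in F_t$;
\item $z_*\in E_s$ and $\tau(z_*)>t$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $x\in\Gamma_t$, take $z_*\in Z_t$ with $X(t;z_*)=x$ and $\det X_z(t;z_*)=0$. By Proposition \ref{pro:CH} (3) we have $\tau(z_*)=t$, so (a) holds. Since $P(t;z_*)\in\nabla^+u(t,x)$, we also have $J(g(z_*))=x$.

Now let $x\in\Sigma_t\setminus\Gamma_t$. There are $z_0,z_1\in Z_t$ with $X(t;z_i)=x$, $\tau(z_i)>t$ and distinct momenta $p_i=P(t;z_i)$. For $\theta\in[0,1]$ put
\begin{align*}
p_\theta=(1-\theta)p_0+\theta p_1\in\nabla^+u(t,x).
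\end{align*}
By Lemma \ref{lem:Minty} (2), there is a unique continuous curve $\omega:[0,1]\to\G_s$ such that
\begin{align*}
\zeta(\phi(\omega(\theta)))=x-\eps p_\theta.
\end{align*}
Its endpoints are $\omega(0)=w_s(z_0)$ and $\omega(1)=w_s(z_1)$. Let $y(\theta)$ be the first component of $\omega(\theta)$, and set
\begin{align*}
\Omega=\{z\in Z_s\setminus E_s:\tau(z)>t\},\qquad O=X(s;\Omega).
\end{align*}
Both sets are open by \eqref{eq:diffeo}. By Proposition \ref{pro:CH} (3), $z_0$ and $z_1$ belong to $\Omega$.

As long as $y(\theta)\in O$, we can write $y(\theta)=X(s;z(\theta))$ with $z(\theta)\in\Omega$ continuous in $\theta$. The function $u(s,\cdot)$ is differentiable at $y(\theta)$, so $\omega(\theta)=w_s(z(\theta))$. Hence
\begin{equation}\label{eq:lift}
g(z(\theta))=x-\eps p_\theta.
\end{equation}
On $\Omega$ we have $Dg=(I-\eps S(t;\cdot))X_z(t;\cdot)$. By \eqref{eq:inA}, Lemma \ref{lem:Riccati} and continuity in time, the matrix $I-\eps S(t;\cdot)$ is symmetric and at least $\frac34I$. So $g$ is a local diffeomorphism on $\Omega$, and $z(\cdot)$ is of class $C^1$. Differentiating \eqref{eq:lift}, we get
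\begin{equation}\label{eq:monotone}
\frac d{d\theta}\big\langle X(t;z(\theta)),p_1-p_0\big\rangle=-\eps\big\langle(I-\eps S(t;z(\theta)))^{-1}(p_1-p_0),p_1-p_0\big\rangle<0.
\end{equation}
If $y([0,1])\subset O$, then $z(0)=z_0$ and $z(1)=z_1$, and \eqref{eq:monotone} contradicts $X(t;z_0)=X(t;z_1)$.

So there is a first $\theta_*>0$ with $y(\theta_*)\notin O$. Since $|z(\theta)-y(\theta)|\leqslant NT$, the curve $z(\theta)$ has a limit point $z_*$ as $\theta\uparrow\theta_*$. The sets $Z_s$ and $\mathcal A$ are closed, so $z_*\in Z_s$ and $(t,z_*)\in\mathcal A$. On the other hand $z_*\notin\Omega$, because $X(s;z_*)=y(\theta_*)$. Thus (a) or (b) holds. Finally, \eqref{eq:lift} gives $g(z_*)=x-\eps p_{\theta_*}$, and therefore $J(g(z_*))=x$.
\end{proof}

Let $c=N+8N(2M+1)$. For $z\in Z_s$ we have
\begin{equation}\label{eq:speed}
|J(g(z))-X(s;z)|\leqslant ch,\qquad|X(s;z)-z|\leqslant cs.
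\end{equation}
For $0\leqslant\sigma\leqslant T$ put
\begin{align*}
m(\sigma)=\Hm^{n-1}\big(\Cut_\sigma\cap B_{R+c(T-\sigma)}\big),\qquad f(\sigma)=\Hm^{n-1}(F_\sigma\cap B_{R'}).
\end{align*}
Then $m(0)=0$. The function $f$ is Borel, because $F$ is closed.

\begin{Lem}\label{lem:step}
If $s\notin\mathcal N$, then $m(t)\leqslant C(f(t)+m(s))$.
\end{Lem}

\begin{proof}
Let $E$ be the Borel set of $z\in E_s$ such that $\tau(z)>t$ and $X(s;z)\in B_{R+c(T-s)}$. Let $F'=F_t\cap Z_s\cap B_{R'}$. By Lemma \ref{lem:cover} and \eqref{eq:speed},
\begin{align*}
\Cut_t\cap B_{R+c(T-t)}\subset J(g(F'))\cup J(g(E)).
\end{align*}
Since $J$ is $2$-Lipschitz, it suffices to estimate the measures of $g(F')$ and $g(E)$.

Apply \eqref{eq:transfer} with initial time $0$, and recall that $\eps\leqslant8Nt$. This gives $|Dg|\leqslant C$ on $F'$. So $g$ is $(C+1)$-Lipschitz near each point of $F'$. Splitting $F'$ into countably many disjoint Borel pieces, we obtain $\Hm^{n-1}(g(F'))\leqslant Cf(t)$.

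At a point $z\in E$ the matrix $X_z(s;z)$ is invertible, and $|Dg(z)X_z(s;z)^{-1}|\leqslant C$ by \eqref{eq:inA} and \eqref{eq:transfer}. Hence $z$ has a neighborhood on which $X(s;\cdot)$ is a diffeomorphism and $g$ is a $(C+1)$-Lipschitz function of $X(s;\cdot)$. Split $E$ into countably many disjoint Borel sets $E^i$, each contained in such a neighborhood. Then
\begin{align*}
\Hm^{n-1}(g(E))&\leqslant C\sum_i\Hm^{n-1}(X(s;E^i))\\
&=C\int\#\{z\in E:X(s;z)=y\}\,d\Hm^{n-1}(y)\leqslant2C\,m(s).
\end{align*}
The last inequality follows from Proposition \ref{pro:two}, since $E\subset Z_s$.
\end{proof}

\subsection{The global estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $k\geqslant2$ that
\begin{equation}\label{eq:induction}
m(t)\leqslant C_k\Big(f(t)+\int_0^tf\Big)\qquad\text{for }0<t\leqslant\min\{k\delta/2,T\}.
\end{equation}
For $k=2$ this is Lemma \ref{lem:step} with $s=0$. Suppose \eqref{eq:induction} holds for $k$, and let $\delta<t\leqslant\min\{(k+1)\delta/2,T\}$. The set of $s\in[t-\delta,t-\delta/2]$ for which
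\begin{align*}
f(s)\leqslant\frac2\delta\int_0^tf
\end{align*}
has positive measure, so it contains a point $s\notin\mathcal N$. Lemma \ref{lem:step}, together with \eqref{eq:induction} at time $s$, gives the estimate at time $t$. After finitely many steps we obtain \eqref{eq:slice}.

We turn to \eqref{eq:spacetime}. By Proposition \ref{pro:CH} (4), the set $\Sigma\setminus\Gamma$ is a countable disjoint union of Borel sets, on each of which $u=v_i=v_j$ for some pair of local branches. The hypersurface $\{v_i=v_j\}$ has normal $Dv_i-Dv_j$. At the points in question with $t\leqslant T$, the equation gives
\begin{align*}
|D_tv_i-D_tv_j|\leqslant N|D_xv_i-D_xv_j|.
\end{align*}
So the tangential gradient of the function $t$ has length at least $(1+N^2)^{-1/2}$. The coarea formula, \eqref{eq:slice} and \eqref{eq:Eilenberg} now give
\begin{align*}
\Hm^n((\Sigma\setminus\Gamma)\cap Q_R)\leqslant C\int_0^T\Hm^{n-1}(\Cut_t\cap B_R)\,dt\leqslant C\int_0^Tf\leqslant C\,\Hm^n(F\cap Q_{R'}).
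\end{align*}
Finally, $\Gamma\cap Q_R$ is contained in the image of $F\cap Q_{R'}$ under the $C^1$ map $(t,z)\mapsto(t,X(t;z))$. By \eqref{eq:transfer} with $s=0$, the differential of this map is bounded by $C$ on $F$. Hence $\Hm^n(\Gamma\cap Q_R)\leqslant C\,\Hm^n(F\cap Q_{R'})$ as well.
\end{proof}

\begin{Rem}
The right side of \eqref{eq:slice} is often easy to estimate. Let $H=|p|^2/2$ and let $u_0$ be an admissible trigonometric polynomial of degree $d$. Then $F_t$ lies in the zero set of $\det(I+tD^2u_0)$. This is a trigonometric polynomial of degree at most $nd$, which does not vanish at a minimum point of $u_0$. Counting its zeros on lines parallel to the axes, we get $\Hm^{n-1}(\Cut_t\cap B_1)\leqslant Cd$ for every $t\leqslant T$. The datum $d^{-2}\cos(dz_1)$ shows that linear growth in $d$ is optimal for $t>1$.
\end{Rem}

\section{Initial data with Hessian of bounded variation}\label{sec:BV}

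\subsection{Finiteness of the singular set}

If $D^2u_0\in BV_{\rm loc}(\R^n)$, then $D^3u_0$ is a Radon measure, and we put
\begin{align*}
\mathcal V(\rho)=\rho^n+\int_{B_\rho}|D^2u_0|\,dz+|D^3u_0|(B_\rho).
\end{align*}

\begin{The}\label{thm:BV}
Assume {\rm(H$'$)}, and let $u_0$ be admissible with $D^2u_0\in BV_{\rm loc}(\R^n)$. Then
\begin{equation}\label{eq:BV}
\Hm^n(\Sigma\cap Q_R)\leqslant C\,\mathcal V(R+C)\qquad\text{for all }R>0.
\end{equation}
If in addition $u_0\in C^2$, the same bound holds for $\Cut=\overline\Sigma$.
\end{The}

We recall the facts on functions of bounded variation which enter the proof. In (B2)--(B4), $\mathcal O$ is a bounded open subset of $\R^{n+1}$, and $\mathsf J_V$ is the jump set of a vector-valued function $V$ on $\mathcal O$.
\begin{enumerate}
\item[(B1)] If $\psi\in BV_{\rm loc}(\R^n)$ is continuous, then its graph over a ball $B$ has $\Hm^n$ measure at most $|B|+|D\psi|(B)$ \cite[4.5.9]{Fe}.
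\item[(B2)] Let $A$ be closed with $\Hm^n(A\cap\mathcal O)<\infty$, and let $V\in L^\infty\cap W^{1,1}(\mathcal O\setminus A)$. Then $V\in SBV(\mathcal O)$ and $\Hm^n(\mathsf J_V\setminus A)=0$ \cite[Proposition 4.4]{AFP}.
\item[(B3)] Let $V_k\in SBV(\mathcal O)$ be uniformly bounded and converge to $V$ in $L^1$. Suppose that the approximate gradients are bounded in $L^q$ for some $q>1$, and that $\Hm^n(\mathsf J_{V_k})$ is bounded. Then $V\in SBV(\mathcal O)$ and $\Hm^n(\mathsf J_V)\leqslant\liminf_k\Hm^n(\mathsf J_{V_k})$ \cite[Theorems 4.7 and 4.8]{AFP}.
\item[(B4)] A function $V\in BV(\mathcal O)$ has an approximate limit at $\Hm^n$-a.e.\ point outside $\mathsf J_V$ \cite[Theorem 3.78]{AFP}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
Suppose first that $u_0\in C^2$. By Proposition \ref{pro:jet} and McShane's extension theorem, there is a $C$-Lipschitz function $\Theta$ on the space of $2$-jets such that $t=\Theta(j(z))$ for all $(t,z)\in F$. The function $\psi=\Theta\circ j$ is continuous, and $|D\psi|\leqslant C|Dj|$ as measures. Since $F$ lies in the graph of $\psi$, (B1) gives $\Hm^n(F\cap Q_{R'})\leqslant C\,\mathcal V(R')$. By \eqref{eq:spacetime},
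\begin{equation}\label{eq:C2}
\Hm^n(\Cut\cap Q_R)\leqslant C\,\mathcal V(R').
\end{equation}

In the general case we use the preceding results with $T+1$ in place of $T$. Let $u_0^k$ be the mollification of $u_0$ at scale $1/k$. It is admissible. Denote the corresponding solution by $u^k$ and its cut locus by $\Cut^k$. By \eqref{eq:Bolza}, (L3) and Gronwall's inequality, $u^k\to u$ uniformly on $[0,T+1]\times\R^n$. The $u^k$ are uniformly Lipschitz, and uniformly semiconcave in $x$. Hence $V_k=D_xu^k$ converges boundedly a.e.\ to $V=D_xu$, and $u$ satisfies the equation a.e.

Fix $t_0\in(0,T)$ and let $\mathcal O=(t_0,T+1)\times\operatorname{int}B_{R+1}$. By \eqref{eq:C2},
\begin{equation}\label{eq:Ck}
\Hm^n(\Cut^k\cap\mathcal O)\leqslant C\,\mathcal V(R+C),
\end{equation}
with $C$ independent of $k$ and $t_0$. We claim that
\begin{equation}\label{eq:L32}
\sup_k\int_{\mathcal O\setminus\Cut^k}|DV_k|^{3/2}\,dx\,dt<\infty.
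\end{equation}
To prove this, consider the characteristics of $u^k$ and let
\begin{align*}
t_z=\sup\{t\leqslant T+1:z\in Z_t\}.
\end{align*}
If $t_z>t_0$, then $(t_z,z)\in\mathcal A$. For $t_0<t<t_z$, Lemma \ref{lem:Riccati} gives $|X_z|\leqslant C$, $|P_z|\leqslant C/t_0$ and $|S|\leqslant C/(t_z-t)$ at $(t,z)$. Since $(\det X_z)\,S=P_z\operatorname{adj}X_z$, it follows that
\begin{align*}
|S|^{3/2}\det X_z\leqslant\frac C{t_0}\,(t_z-t)^{-1/2}.
\end{align*}
At the point $(t,X(t;z))$ we have $D_x^2u^k=S(t;z)$, and differentiating the equation gives $|DV_k|\leqslant C(1+|S(t;z)|)$. Now \eqref{eq:L32} follows from the change of variables \eqref{eq:diffeo}, because the relevant $z$ lie in a fixed ball.

By \eqref{eq:Ck}, \eqref{eq:L32}, (B2) and (B3), we have $V\in SBV(\mathcal O)$ and $\Hm^n(\mathsf J_V)\leqslant C\,\mathcal V(R+C)$. Suppose $V$ has an approximate limit at a point. Then so does $D_tu=-H(t,x,V,u)$. The blow-ups of the Lipschitz function $u$ at this point therefore converge locally uniformly to a linear function, that is, $u$ is differentiable there. By (B4), $\Hm^n(\Sigma\cap\mathcal O)\leqslant\Hm^n(\mathsf J_V)$. Letting $t_0\to0$ we obtain \eqref{eq:BV}.
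\end{proof}

\subsection{The distance from the boundary}

Let $\varphi(x,v)$ be a smooth, strongly convex Finsler metric on $\R^n$, and let $\varphi^*(x,p)$ be its dual norm. Given a bounded domain $\Omega$, let $d(x)$ be the Finsler distance from $\R^n\setminus\Omega$ to $x$. This is the viscosity solution of the Dirichlet problem
\begin{align*}
\varphi^*(x,Dd)=1\quad\text{in }\Omega,\qquad d=0\quad\text{on }\partial\Omega,
\end{align*}
considered in \cite{LN}.

\begin{Cor}\label{cor:Finsler}
Suppose that $\Omega$ is of class $C^{1,1}$, and that the functions which locally represent $\partial\Omega$ as a graph have Hessians of bounded variation. Then the set of points of $\Omega$ at which $d$ is not differentiable has finite $\Hm^{n-1}$ measure. If $\Omega$ is also of class $C^2$, the closure of this set has finite $\Hm^{n-1}$ measure.
\end{Cor}

\begin{proof}
We may assume that $\varphi$ is Euclidean for large $|x|$. Smoothing near $p=0$, choose a smooth $H(x,p)$ with $H_{pp}>0$, independent of $x$ for large $|x|$, such that $H=((\varphi^*)^2-1)/2$ where $\varphi^*\geqslant1/2$. Then (L1)--(L4), (H) and (H$'$) hold. Moreover $L\geqslant\varphi$, with equality where $\varphi=1$.

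For $y\in\partial\Omega$, let $(\xi,p)(y,s)$ be the Hamiltonian trajectory which starts at $y$ with the inner conormal normalized by $\varphi^*=1$. Since $\partial\Omega$ is of class $C^{1,1}$, it has a tubular neighborhood. That is, for some $\rho>0$ the map $\xi$ is bi-Lipschitz from $\partial\Omega\times(0,4\rho)$ onto $\{0<d<4\rho\}$, and $d$ is differentiable there with $d\circ\xi=s$ and $Dd\circ\xi=p$.

In local coordinates, $\xi$ and $p$ are smooth functions of $s$ and of the $1$-jet of the graph function. Hence $D^2d\circ\xi=Dp\,(D\xi)^{-1}$ is bounded and of bounded variation. Bounded variation is preserved by bi-Lipschitz changes of variables. So $D^2d\in L^\infty\cap BV_{\rm loc}$ on $\{0<d<4\rho\}$, and $D^2d$ is continuous there if $\Omega$ is of class $C^2$.

Choose a smooth function $\chi$ which is constant near $0$ and on $[3\rho,\infty)$, with $\chi(s)=s$ on $[\rho,2\rho]$ and $\chi(s)\geqslant s$ on $[0,\max d]$. Theorem \ref{thm:BV} applies to $u_0=\chi\circ d$, with a suitable $K$. Since $u_0\geqslant d$ and $L\geqslant\varphi$, we have $u(t,x)\geqslant d(x)$. Testing \eqref{eq:Bolza} with the final arc of length $t$ of a unit speed minimal geodesic from $\partial\Omega$ to $x$, we find that
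\begin{align*}
u(t,x)=d(x)\qquad\text{on the open set }\{(t,x):t>0,\ \rho<d(x)-t<2\rho\}.
\end{align*}
Let $A$ be the set of points of $\Omega$ where $d$ is not differentiable. Then $d\geqslant4\rho$ on $A$, and for $a\geqslant4\rho$,
\begin{align*}
(a-3\rho/2,\,a-\rho)\times\big(A\cap\{a\leqslant d\leqslant a+\rho/2\}\big)\subset\Sigma.
\end{align*}
The same inclusion holds with $\overline A$ and $\overline\Sigma$. Finitely many such layers cover $\overline A$, so the result follows from Theorem \ref{thm:BV} and \eqref{eq:Eilenberg}.
\end{proof}

\subsection{Optimality}

No modulus of continuity of the Hessian weaker than the Lipschitz one can replace bounded variation.

\begin{Pro}\label{pro:sharp}
Let $H=|p|^2/2$, and let $\mu$ be a concave modulus of continuity with $\mu(r)/r\to\infty$ as $r\to0$. There is $u_0\in C^2\cap W^{2,\infty}(\R^n)$, whose Hessian has modulus of continuity a multiple of $\mu$, such that $\Hm^n(\Sigma\cap((0,1)\times B_2))=\infty$.
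\end{Pro}

\begin{proof}
We construct $u_0$ as a function of one variable. In $\R^n$ the same function of $z_1$ will do. Choose $r_i\leqslant2^{-i}$ with $\mu(r_i)\geqslant2^ir_i$, $i\geqslant1$, and repeat each $r_i$ exactly $\lfloor2^{-i}/r_i\rfloor$ times. This gives a sequence $h_k$ with $\sum h_k\leqslant1$, for which $a_k=\mu(h_k)$ satisfies $a_k\to0$ and $\sum a_k=\infty$. Take disjoint intervals $I_k=(b_k,b_k+h_k)\subset[0,1]$, and a function $0\leqslant\beta\in C_c^\infty(0,1)$ with $\min\beta''=-1$. On $[-1,2]$ put
\begin{align*}
u_0(z)=-\frac{z^2}2+\sum_ka_kh_k^2\,\beta\Big(\frac{z-b_k}{h_k}\Big).
\end{align*}
Extend $u_0$ smoothly, with compact support, so that $u_0\geqslant-z^2/2$ on $\R$. Concavity gives $a_kr/h_k\leqslant\mu(r)$ for $r\leqslant h_k$. Hence $u_0$ has the stated regularity.

Let $(1+a_k)^{-1}<t<1$. The minimizers for $(t,x)$ correspond to the minimum points of $u_0(z)+(x-z)^2/2t$. Comparison with the strictly convex function $-z^2/2+(x-z)^2/2t$ shows that each endpoint $z$ of $I_k$ is the unique minimum point for $x=(1-t)z$.

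Suppose that $(1-t)I_k$ contains no point of $\Sigma_t$. Then the minimum point depends continuously on $x\in(1-t)\overline{I_k}$, so it takes every value in $I_k$. But at some point of $I_k$ we have $u_0''+1/t=-1-a_k+1/t<0$, a contradiction. Consequently
\begin{align*}
\int_0^1\#(\Sigma_t\cap[0,1])\,dt\geqslant\sum_k\frac{a_k}{1+a_k}=\infty,
\end{align*}
and \eqref{eq:Eilenberg} completes the proof.
\end{proof}

\begin{Rem}\label{rem:Sobolev}
Let $1\leqslant p\leqslant\infty$. By Theorem \ref{thm:BV}, every admissible datum in $W^{s,p}_{\rm loc}$ with $s\geqslant3$ has a singular set of locally finite measure. If $\mu(r)=r\log(1/r)$ near $0$, the datum of Proposition \ref{pro:sharp} belongs to $W^{s,p}_{\rm loc}$ for all $s<3$. So the threshold is $s=3$ for every $p$.
\end{Rem}

\section{Strict singular characteristics issued from conjugate points}\label{sec:strict}

We return to admissible data of class $C^2$. For $t>0$, let $(q^\#,p^\#)(t,x)$ be the unique minimum point on $D^+u(t,x)$ of the energy
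\begin{align*}
e(q,p)=q+H(t,x,p,u(t,x)).
\end{align*}
As in \cite{CCHW}, a \emph{strict singular characteristic} is a Lipschitz curve $\gamma$ such that
\begin{equation}\label{eq:strict}
\dot\gamma(s)=H_p\big(s,\gamma(s),p^\#(s,\gamma(s)),u(s,\gamma(s))\big)\qquad\text{for a.e.\ }s.
\end{equation}

We use the following case of the theorem in \cite[Section 4.3]{CH}. Let $(t,x)\in\Sigma\setminus\Gamma$ and $\bar\pi\in D^+u(t,x)$. Suppose that the face of $D^+u(t,x)$ on which $\langle De(\bar\pi),\cdot\rangle$ is maximal is a segment, with $\bar\pi$ in its relative interior. Then there is a $C^2$ solution of \eqref{eq:strict} on some interval $[t-\delta_0,t]$ which ends at $x$ and whose graph lies in $\Sigma\setminus\Gamma$. In the language of \cite{CH}, such a point $\bar\pi$ is a non-degenerate minimax element.

\begin{Lem}\label{lem:minimax}
A point $\bar\pi$ with this property exists at every $(t,x)\in\Sigma\setminus\Gamma$.
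\end{Lem}

\begin{proof}
Let $\pi_1,\dots,\pi_k$, $k\geqslant2$, be the extreme points of $D^+u(t,x)$. They lie on the strictly concave graph $\{e=0\}$, so no three of them are collinear. On each segment $[\pi_i,\pi_j]$ the function $e$ attains its minimum $e_{ij}<0$ at a unique interior point. Number the points so that $e_{12}$ is the largest of the $e_{ij}$, and let $\bar\pi\in(\pi_1,\pi_2)$ be the corresponding minimum point.

The affine function $\ell(\pi)=\langle De(\bar\pi),\pi-\bar\pi\rangle$ vanishes at $\pi_1$ and $\pi_2$. It remains to show that $\ell(\pi_i)<0$ for $i\geqslant3$. Suppose $\ell(\pi_i)\geqslant0$. By convexity,
\begin{align*}
e(\pi)\geqslant e_{12}+\ell(\pi)\geqslant e_{12}\qquad\text{for all }\pi\in[\pi_1,\pi_i].
\end{align*}
Equality in the first inequality forces $\pi$ and $\bar\pi$ to have the same $p$-component. Equality in the second then forces $\pi=\bar\pi$. But $\bar\pi\notin[\pi_1,\pi_i]$. Hence $e_{1i}>e_{12}$, contrary to the choice of $e_{12}$.
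\end{proof}

\begin{The}\label{thm:flowout}\hfill
\begin{enumerate}[\rm (1)]
\item For every $(t,x)\in\Cut$ there are $a\in(0,t]$ and a strict singular characteristic $\gamma:[a,t]\to\R^n$ such that
\begin{align*}
(a,\gamma(a))\in\Gamma,\qquad\gamma(t)=x,\qquad(s,\gamma(s))\in\Sigma\setminus\Gamma\quad\text{for }a<s\leqslant t.
\end{align*}
\item If $H=\frac12|p|^2+G(t,x,r)$, then for $0<t\leqslant T$,
\begin{equation}\label{eq:births}
\Hm^{n-1}(\Cut_t\cap B_R)\leqslant C\,\Hm^{n-1}\big(\Gamma\cap((0,t]\times B_{R+NT})\big).
\end{equation}
\end{enumerate}
\end{The}

\begin{proof}
We may assume $t\leqslant T$. If $(t,x)\in\Gamma$, take $a=t$. Otherwise consider the solutions $\gamma:(a,t]\to\R^n$ of \eqref{eq:strict}, with $a\geqslant0$ and $\gamma(t)=x$, whose graphs lie in $\Sigma\setminus\Gamma$. Such solutions exist by Lemma \ref{lem:minimax}, and they are $N$-Lipschitz. By Zorn's lemma, one of them admits no proper extension. It has a limit $\gamma(a)$ at its left endpoint. By Proposition \ref{pro:CH} (3), we have $a>0$ and $(a,\gamma(a))\in\Cut$. If this point were not in $\Gamma$, Lemma \ref{lem:minimax} would allow us to extend $\gamma$. This proves (1).

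In case (2), equation \eqref{eq:strict} implies $\dot\gamma(s)\in\nabla^+u(s,\gamma(s))$. Let $\gamma_1,\gamma_2$ be two curves as in (1), starting at times $a_1\leqslant a_2\leqslant t$. Semiconcavity gives
\begin{align*}
\frac d{ds}|\gamma_1-\gamma_2|^2\leqslant2\Lambda|\gamma_1-\gamma_2|^2\qquad\text{a.e.\ on }[a_2,t].
\end{align*}
Therefore
\begin{align*}
|\gamma_1(t)-\gamma_2(t)|\leqslant e^{\Lambda T}\big(|\gamma_1(a_1)-\gamma_2(a_2)|+N|a_1-a_2|\big).
\end{align*}
So $\Cut_t\cap B_R$ is the image of a subset of $\Gamma\cap((0,t]\times B_{R+NT})$ under a $C$-Lipschitz map, and \eqref{eq:births} follows.
\end{proof}

\begin{Rem}
For $n=1$, estimate \eqref{eq:births} bounds the number of shocks by the number of points where shocks have formed. We do not know whether it holds for general $H$ when $n\geqslant2$. Theorem \ref{thm:main} is free of this restriction, because its proof does not use the singular flow.
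\end{Rem}

\section{Proofs of Propositions \ref{pro:apriori} and \ref{pro:two}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{pro:apriori}]
By (L2) and (L3), we have $\dot u_\xi\geqslant-c_0-c_0|u_\xi|$ for every curve $\xi$, and $\dot u_\xi\leqslant\bar\theta_0(0)+c_0+c_0|u_\xi|$ for a constant curve. Hence $|u|\leqslant C$ on $[0,T]\times\R^n$.

Let $z\in Z_t$ with $t\leqslant T$, and put $\mathcal E(s)=H(s,w_s(z))$. Equation \eqref{eq:Lie} gives $\dot{\mathcal E}=H_t-H_r\mathcal E$. Along the characteristic we have $H_t=-L_t$, $H_r=-L_r$ and $L=\dot U$. So (L3) and (L4) yield
\begin{align*}
|\dot{\mathcal E}|\leqslant c_1+c_2\dot U+c_0|\mathcal E|.
\end{align*}
Both $U(s;z)=u(s,X(s;z))$ and $\mathcal E(0)$ are bounded, so $|\mathcal E|\leqslant C$ by Gronwall's inequality. Since $H\geqslant|p|-\bar\theta_0(1)-c_0-c_0|r|$, it follows that $|P(s;z)|\leqslant C$ on $[0,t]$. By Proposition \ref{pro:CH} (1), this bounds the gradient of the locally Lipschitz function $u(t,\cdot)$ wherever it exists. The first estimate follows.

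For the second, let $\xi$ be a minimizer for $(t,x)$ and let $\Psi(s,y)=u_{\xi+y}(s)$, $y\in\R^n$. Then $\Psi(t,\cdot)$ is of class $C^2$, and $u(t,x+y)\leqslant\Psi(t,y)$ with equality at $y=0$. By (H) and the first part, the derivatives of $L$ of order at most two are bounded along $\xi$. Differentiating the equation in \eqref{eq:Bolza} at $y=0$, we see that $\Psi_y(s,0)$ is bounded and that
\begin{align*}
\frac d{ds}\Psi_{yy}(s,0)=L_r\Psi_{yy}(s,0)+O(1),\qquad\Psi_{yy}(0,0)\leqslant KI.
\end{align*}
Hence $\Psi_{yy}(t,0)\leqslant\Lambda I$. Thus the continuous function $u(t,\cdot)$ is touched from above, at every point, by a $C^2$ function whose Hessian at that point is at most $\Lambda I$. This implies $D_x^2u(t,\cdot)\leqslant\Lambda I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:two}]
If $(s,y)$ has at least three minimizers, then $D^+u(s,y)$ has at least three extreme points, so its dimension is at least two. For a locally semiconcave function of $n+1$ variables, the set of such points is countably $\Hm^{n-1}$-rectifiable \cite{AAC}. In particular it has $\sigma$-finite $\Hm^{n-1}$ measure. Its time slices are disjoint, so at most countably many of them have positive measure.
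\end{proof}

\end{document}
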